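\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\,d\mathrm{Vol}}

\title[A short proof of conformal boundary rigidity]{A short proof of conformal boundary rigidity for Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Humbert and Mu\~noz-Thon proved that two conformal asymptotically hyperbolic metrics, both simple or both negatively curved, agree as soon as their (marked) renormalized boundary distances do. We give a short proof of both cases, based on one inequality along geodesics and on the symmetry between the two metrics.
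\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}

Let $M$ be the interior of a compact connected smooth manifold $\overline M$ of dimension $n+1\geq 2$, with nonempty boundary $\partial M$. A \emph{boundary defining function} is a function $\rho\in C^\infty(\overline M)$ which is positive on $M$ and vanishes exactly to first order on $\partial M$. A metric $g$ on $M$ is \emph{asymptotically hyperbolic} (AH) if, for one and hence every such $\rho$, the tensor $\overline g=\rho^2g$ extends to a smooth Riemannian metric on $\overline M$ with $|d\rho|_{\overline g}=1$ on $\partial M$. The metrics $h=\overline g|_{T\partial M}$ obtained as $\rho$ varies are the \emph{conformal representatives} of $g$.

Geodesics are oriented and have unit speed, and we identify those which differ by a time translation. A geodesic $\gamma\colon\R\to M$ is \emph{untrapped} if $\rho(\gamma(t))\to0$ as $t\to\pm\infty$. It then has an initial and a terminal point on $\partial M$, and a \emph{renormalized length}
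\begin{equation}\label{eq:L}
L_{g,\rho}(\gamma):=\lim_{\eps\to0^+}\big(\ell_g(\gamma_\eps)+2\log\eps\big),\qquad \gamma_\eps:=\gamma\cap\{\rho\geq\eps\},
\end{equation}
which depends on $\rho$ only through $h$, see \S\ref{sec:renorm}.

The metric $g$ is \emph{simple} if all its geodesics are untrapped and none carries a nonzero Jacobi field tending to $0$ at both ends. In that case exactly one geodesic $\gamma$ runs from $p$ to $q$, for any distinct $p,q\in\partial M$ \cite[Proposition~5.12]{GGSU19}. The \emph{renormalized boundary distance} is $b_{g,h}(p,q):=L_{g,\rho}(\gamma)$. The purpose of this paper is to give a simpler proof of the two main theorems of Humbert and Mu\~noz-Thon \cite{HMT26}. The first is the following.

\begin{thm}\label{theo:main}
Let $g$ and $g'=c^2g$ be simple AH metrics, where $c\in C^\infty(\overline M)$ is positive. If $b_{g,h}=b_{g',h'}$ for some conformal representatives $h$ of $g$ and $h'$ of $g'$, then $c\equiv1$.
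\end{thm}

If $g$ is a negatively curved AH metric, each homotopy class of paths between distinct points $p,q\in\partial M$ contains exactly one geodesic $\gamma$. The \emph{renormalized marked boundary distance} is $b_{g,h}(p,q,[\gamma]):=L_{g,\rho}(\gamma)$, and it is the subject of the second theorem.

\begin{thm}\label{theo:main2}
Let $g$ and $g'=c^2g$ be negatively curved AH metrics, where $c\in C^\infty(\overline M)$ is positive. If the marked distances satisfy $b_{g,h}=b_{g',h'}$ for some conformal representatives $h$ of $g$ and $h'$ of $g'$, then $c\equiv1$.
\end{thm}

\subsection{Related results}

The boundary rigidity problem for compact simple manifolds was posed by Michel \cite{Mic81}. Its conformal case goes back to Mukhometov and Romanov \cite{MR78,Muk81}. Croke \cite[Theorem~C]{Cro91} proved it by measuring the geodesics of one metric with the other metric and integrating with Santal\'o's formula. This idea underlies both \cite{HMT26} and the present paper. Marked versions of the compact result are in \cite{CD04,GM18}.

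In the AH setting, Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU19} described the geodesic flow near infinity and proved boundary determination and deformation rigidity. Lefeuvre \cite{Lef20} proved marked rigidity for negatively curved surfaces. The proof of Theorems \ref{theo:main} and \ref{theo:main2} in \cite{HMT26}, the only earlier one that we know, builds on both papers. It recovers the jet of $c$ at $\partial M$ by differentiating renormalized lengths along a path of metrics from $g$ to $g'$. It then uses the equality of the scattering maps, and Lefeuvre's correspondence between the two flows, to compare the two volumes of $\{\rho\geq\eps\}$ up to $O(\eps^\infty)$.

None of these steps is needed below. The results we quote are basic facts about the geodesics of a single metric. Besides Croke's idea, we borrow the principle of determining a boundary jet from the sign of an integral over a short geodesic, which was used on compact manifolds by Lassas, Sharafutdinov and Uhlmann \cite{LSU03}. The integrand in our last step is familiar from the stability estimates of Mukhometov and Romanov.

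\subsection{Strategy of the proof}

Geodesics of $g'$ minimize length, so the hypothesis implies that the integral of $c-1$ along a $g$-geodesic is nonnegative, up to endpoint terms which measure the difference between $h$ and $h'$ (\S\ref{sec:lengths}). The rest of the proof uses only this inequality and its counterpart with $g$ and $g'$ exchanged.

On short geodesics, the two inequalities show that $h=h'$ and that $c-1$ cannot have a strict sign near a boundary point. Thus $c-1$ vanishes to infinite order on $\partial M$, and is integrable (\S\ref{sec:boundary}). Santal\'o's formula on all of $M$ then gives $\int_M(c-1)\dv_g\geq0$ (\S\ref{sec:integral}). Adding the counterpart for $g'$ yields $\int_M(c-1)(c^n-1)\dv_g\leq0$, whence $c\equiv1$ (\S\ref{sec:rigidity}). Each inequality is integrated over the geodesics of its own metric, which is why the two flows never have to be compared.

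\section{Preliminaries}

In this section, $g$ is an AH metric which is simple or negatively curved, and $h$ is a conformal representative. We take $\rho$ to be a \emph{geodesic} boundary defining function for $h$. This means that $g=\rho^{-2}(d\rho^2+h_\rho)$ in a collar of $\partial M$, where $h_\rho$ is a smooth family of metrics on $\partial M$ with $h_0=h$, see \cite[\S1]{GGSU19}.

\subsection{Geodesics near the boundary}\label{sec:geodesics}

We use the following facts from \cite[\S\S2.1--2.2]{GGSU19}, which hold for every AH metric.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} When parametrized by $\overline g$-arclength, an untrapped geodesic $\gamma$ extends to a smooth curve $[0,\tau(\gamma)]\to\overline M$ which is $\overline g$-orthogonal to $\partial M$ at both ends. Here $\tau(\gamma)=\int_\gamma\rho\,dt<\infty$ is its $\overline g$-length.
\item\label{G2} The geodesics with initial point $p\in\partial M$ are parametrized by $\eta\in T_p^*\partial M$, the limit as $t\to-\infty$ of the tangential part of the covector $g(\dot\gamma(t),\cdot)$. We denote them by $\gamma_{p,\eta}$. The set $\Omega\subset T^*\partial M$ on which $\gamma_{p,\eta}$ is untrapped is open, and the terminal point depends continuously on $(p,\eta)\in\Omega$.
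\item\label{G3} If $|\eta|_h$ is large then $(p,\eta)\in\Omega$, and $\tau(\gamma_{p,\eta})\to0$ as $|\eta|_h\to\infty$.
\end{enumerate}

The universal cover of $\overline M$ is a manifold with boundary, whose interior $\widetilde M$ is the universal cover of $M$. We keep the same names for lifted functions and metrics, and write $d_g$ for the distance on $\widetilde M$. If $g$ is simple, then $\overline M$ is simply connected and $g$ has no conjugate points \cite[p.~2871 and Propositions~5.5, 5.6]{GGSU19}. A negatively curved metric has no conjugate points either. Since $g$ is complete, in both cases the exponential maps of $\widetilde M$ are diffeomorphisms, so \emph{every geodesic of $\widetilde M$ is minimizing}.

\begin{lemma}\label{lem:ends}
Consider two smooth regular arcs in the universal cover of $\overline M$ which leave the same boundary point $\overline g$-orthogonally. Their first points $x_\eps,x'_\eps$ on $\{\rho=\eps\}$ satisfy $d_g(x_\eps,x'_\eps)=O(\eps)$ as $\eps\to0^+$.
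\end{lemma}

\begin{proof}
In collar coordinates $(\rho,y)$ centered at the boundary point, both arcs start tangent to $\partial_\rho$, so they are graphs $y=O(\rho^2)$. The coordinate segment from $x_\eps$ to $x'_\eps$ lies in $\{\rho=\eps\}$ and has $\overline g$-length $O(\eps^2)$. Its $g$-length is therefore $O(\eps)$.
\end{proof}

The boundary distance says nothing about geodesics whose endpoints coincide. The next lemma lets us discard them.

\begin{lemma}\label{lem:loops}
For each $p\in\partial M$, at most countably many geodesics run from $p$ to $p$.
\end{lemma}

\begin{proof}
If $g$ is simple there are none. Indeed, $M=\widetilde M$, so such a geodesic $\gamma$ would be minimizing, and Lemma~\ref{lem:ends} applied to its two ends would give $\ell_g(\gamma_\eps)\to0$.

If $g$ is negatively curved, take two homotopic geodesics from $p$ to $p$, and lifts $\gamma,\sigma$ of them with the same endpoints. The function $t\mapsto d_g(\gamma(t),\sigma(\R))$ is convex \cite[Corollary~II.2.5]{BH99}. By Lemma~\ref{lem:ends}, it is $O(\eps)$ at both ends of $\gamma_\eps$, so it vanishes identically and the two lifts trace the same line. Since $\pi_1(\overline M,p)$ is countable, the lemma follows.
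\end{proof}

By \ref{G3} and Lemma~\ref{lem:loops}, for every $p\in\partial M$ there are geodesics $\gamma_j$ from $p$ to points $q_j\neq p$ with $\tau(\gamma_j)\to0$. We call them \emph{short geodesics at $p$}. Any neighborhood of $p$ in $\overline M$ contains $\gamma_j$ and $q_j$ for large $j$.

\subsection{Renormalized length}\label{sec:renorm}

By \ref{G1}, we have $dt=(1+O(\rho))|d\rho|/\rho$ along both ends of an untrapped geodesic $\gamma$, and the same holds with any other boundary defining function $e^\omega\rho$, $\omega\in C^\infty(\overline M)$, in place of $\rho$. Hence the limit \eqref{eq:L} exists for every defining function. If $\gamma$ runs from $p$ to $q$, cutting it at $\rho=e^{-\omega}\eps$ instead of $\rho=\eps$ adds $\omega(p)+\omega(q)+o(1)$ to its length. Thus, as in \cite[(4.2)]{GGSU19},
\begin{equation}\label{eq:change}
L_{g,e^\omega\rho}(\gamma)=L_{g,\rho}(\gamma)+\omega(p)+\omega(q).
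\end{equation}

\subsection{Santal\'o formula}

Almost every unit covector, for the Liouville measure, generates an untrapped geodesic. This is part of the definition if $g$ is simple, and is \cite[(2.21)]{GGSU19} in negative curvature. On the set of these covectors, the Liouville measure is a constant multiple of $dt\,dp\,d\eta$, where $dp\,d\eta$ is the symplectic volume of $T^*\partial M$ \cite[Lemmas~2.2 and~3.6]{GGSU19}. Consequently there is a constant $\kappa_n>0$ such that
\begin{equation}\label{eq:Santalo}
\int_Mf\dv_g=\kappa_n\int_\Omega\Big(\int_{\gamma_{p,\eta}}f\,dt\Big)\,dp\,d\eta\qquad\text{for all } f\in L^1(M,d\mathrm{Vol}_g).
\end{equation}

\section{Proof of Theorems \ref{theo:main} and \ref{theo:main2}}

We treat the two theorems together. Let $\rho$ and $\rho'$ be geodesic boundary defining functions for $(g,h)$ and $(g',h')$, and write $\rho'=e^\omega\rho$ with $\omega\in C^\infty(\overline M)$. The hypotheses are invariant under the exchange
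\begin{equation}\label{eq:swap}
(g,\rho,c,\omega)\longleftrightarrow(g',\rho',c^{-1},-\omega),
\end{equation}
so every statement below remains true after it. Since both metrics are AH, on $\partial M$ we have $1=|d\rho|_{\rho^2g'}=c^{-1}|d\rho|_{\rho^2g}=c^{-1}$. Hence $|c-1|\leq C\rho$ for some constant $C$, and every untrapped $g$-geodesic $\gamma$ satisfies
\begin{equation}\label{eq:small}
\int_\gamma|c-1|\,dt\leq C\tau(\gamma).
\end{equation}

\subsection{Comparing lengths}\label{sec:lengths}

The equality of the boundary distances is used only in the following proposition.

\begin{prop}\label{prop:key}
Every $g$-geodesic $\gamma$ with distinct endpoints $p,q\in\partial M$ satisfies
\begin{equation}\label{eq:key}
\int_\gamma(c-1)\,dt+\omega(p)+\omega(q)\geq0.
\end{equation}
\end{prop}

\begin{proof}
Let $\gamma'$ be the $g'$-geodesic from $p$ to $q$ homotopic to $\gamma$. (In the simple case, all paths from $p$ to $q$ are homotopic.) Lift $\gamma$ and $\gamma'$ to curves with the same endpoints, and let $\gamma_\eps$ and $\gamma'_\eps$ be their parts in the same region $\{\rho\geq\eps\}$. For small $\eps$, these are compact arcs.

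The metrics $\rho^2g$ and $(\rho')^2g'$ are conformal, so by \ref{G1} both curves are $\overline g$-orthogonal to the boundary. By Lemma~\ref{lem:ends} and the boundedness of $c$, corresponding endpoints of $\gamma_\eps$ and $\gamma'_\eps$ are at $g'$-distance $O(\eps)$. As $\gamma'_\eps$ is minimizing for $g'$, the triangle inequality gives
\[
\ell_{g'}(\gamma'_\eps)\leq\ell_{g'}(\gamma_\eps)+O(\eps)=\ell_g(\gamma_\eps)+\int_{\gamma_\eps}(c-1)\,dt+O(\eps).
\]
Add $2\log\eps$ and let $\eps\to0^+$. The integral converges by \eqref{eq:small}, and we get
\[
L_{g',\rho}(\gamma')\leq L_{g,\rho}(\gamma)+\int_\gamma(c-1)\,dt.
\]
This is \eqref{eq:key}, because the hypothesis and \eqref{eq:change}, applied to $g'$, give
\[
L_{g,\rho}(\gamma)=L_{g',\rho'}(\gamma')=L_{g',\rho}(\gamma')+\omega(p)+\omega(q).\qedhere
\]
\end{proof}

\subsection{The conformal factor near the boundary}\label{sec:boundary}

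We first test \eqref{eq:key} on short geodesics.

\begin{lemma}\label{lem:flat}
On $\partial M$, the function $\omega$ vanishes and $c-1$ vanishes to infinite order.
\end{lemma}

\begin{proof}
Apply \eqref{eq:key} to short geodesics $\gamma_j$ at $p\in\partial M$. By \eqref{eq:small}, the limit $j\to\infty$ gives $2\omega(p)\geq0$. By \eqref{eq:swap}, also $-2\omega(p)\geq0$. Thus $\omega=0$ on $\partial M$, and \eqref{eq:key} becomes
\begin{equation}\label{eq:positive}
\int_\gamma(c-1)\,dt\geq0\quad\text{for every $g$-geodesic $\gamma$ with distinct endpoints.}
\end{equation}

Suppose that $c-1$ does not vanish to infinite order on $\partial M$. By Taylor's theorem, $c-1=\rho^ma$ for some integer $m$ and some $a\in C^\infty(\overline M)$ which is nonzero at a point $p\in\partial M$. Then $c-1$ has a strict sign on $U\cap M$, for some neighborhood $U$ of $p$. The exchange \eqref{eq:swap} reverses this sign, so we may assume that $c<1$ on $U\cap M$. A short geodesic at $p$ contained in $U$ now contradicts \eqref{eq:positive}.
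\end{proof}

\subsection{Integrating the conformal factor}\label{sec:integral}

Next we integrate \eqref{eq:positive} over all geodesics.

\begin{prop}\label{prop:integral}
The function $c-1$ belongs to $L^1(M,d\mathrm{Vol}_g)$, and
\[
\int_M(c-1)\dv_g\geq0.
\]
\end{prop}

\begin{proof}
We have $d\mathrm{Vol}_g=\rho^{-n-1}d\mathrm{Vol}_{\overline g}$, and $c-1=O(\rho^{n+1})$ by Lemma~\ref{lem:flat}. This proves integrability. The set of $(p,\eta)\in\Omega$ for which $\gamma_{p,\eta}$ returns to $p$ is closed in $\Omega$, and by Lemma~\ref{lem:loops} it meets each fiber $T_p^*\partial M$ in a countable set. By Fubini's theorem it has measure zero. So for $f=c-1$, the inner integral in \eqref{eq:Santalo} is nonnegative almost everywhere, by \eqref{eq:positive}.
\end{proof}

\subsection{Obtaining rigidity}\label{sec:rigidity}

It remains to use the symmetry once more.

\begin{proof}[Proof of Theorems \ref{theo:main} and \ref{theo:main2}]
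Since $d\mathrm{Vol}_{g'}=c^{n+1}d\mathrm{Vol}_g$, Proposition~\ref{prop:integral} and its counterpart under \eqref{eq:swap} give
\[
0\leq\int_M(c-1)\dv_g+\int_M(c^{-1}-1)\dv_{g'}=-\int_M(c-1)(c^n-1)\dv_g.
\]
As $n\geq1$, the continuous function $(c-1)(c^n-1)$ is nonnegative, and it is positive wherever $c\neq1$. Therefore $c\equiv1$.
\end{proof}

\end{document}
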